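\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sub}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\xrightarrow{#1}}
\DeclareMathOperator*{\opt}{opt}
\DeclareMathOperator{\Fin}{Fin}

\begin{document}

\title{Energy and Limit-Average Games on Recursive Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Energy games and limit-average games on pushdown graphs are undecidable,
already for one resource. We show that recursion as such is not the obstacle.
If procedures have a single exit, i.e., return no value, then one-dimensional
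energy games with a fixed initial credit are decidable, and the value of a
limit-average game is computable to any precision. Strategies are not
restricted in any way.

Energy games remain decidable when the procedures are called from a one-counter
game, and when the protagonist must also reach a target. This generalizes both
the decidability of one-counter energy games and that of coverability in
one-dimensional pushdown vector addition systems. The winning sets need not be
semilinear, and limit-average values can be irrational. Nevertheless, the winner
can always be certified by a finite game tree or by a semilinear invariant.

The border is sharp: a second exit or a second energy dimension makes energy
games undecidable. We also prove that, from dimension three on, the unknown
initial credit problem and limit-average games are undecidable on one-counter
automata. This answers the multidimensional form of two questions of Abdulla,
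Atig, Hofman, Mayr, Narayan Kumar and Totzke.
\end{abstract}

\section{Introduction}

In a quantitative game two players move a token along the edges of a graph
whose edges carry integer weights. The weights describe how a system produces
and consumes a resource. In an \emph{energy game}, Player~1 starts with some
credit and must keep the running total non-negative against every behavior of
Player~0. In a \emph{limit-average} (or mean-payoff) game she maximizes the
long-run average weight. For a program with recursive procedures the graph is
infinite, because a position includes the call stack. This paper asks how much
recursion such games can have and still be solved.

{\bf Previous work on finite game graphs.}
With one resource, limit-average games are positionally determined \cite{EM} and
are closely tied to energy games \cite{BFLMS}. Both kinds of games remain
decidable with several resources \cite{VCDHRR,JLS}.

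{\bf Previous work on infinite game graphs.}
Chatterjee and Velner \cite{CV} proved that limit-average pushdown games are
undecidable. They recovered decidability for modular strategies \cite{ALM},
which cannot see the calling context. Abdulla, Atig, Hofman, Mayr, Narayan Kumar
and Totzke \cite{AAHMKT} proved that pushdown energy games are undecidable in
dimension one. On one-counter automata they obtained semilinear winning sets and
decidability in dimension one, and undecidability in dimension two, for a fixed
credit. They asked about unknown credits and about limit-average games on
one-counter automata. In the recent classification of Sa\u{g}lam and Zetzsche
\cite{SZ}, a stack combined with an energy counter again lies on the undecidable
side.

For a single player much more is possible. Leroux, Sutre and Totzke \cite{LST}
decided whether a pushdown automaton can reach a target without exhausting one
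resource. Exact reachability was later decided for one resource \cite{BC} and
for any number of resources \cite{GKM}. Thus the positive results known to us
give up recursion, or the second player, or general strategies.

{\bf Our contribution.}
We keep all three and give up only return values. A procedure may call others
in any pattern, and both players may make choices inside it, but it has a single
exit. This is a standard model of recursion in games \cite{ALM,EY}. For one
player who must reach a target it is as general as pushdown automata.

We prove that one-dimensional energy games with single-exit procedures are
decidable for a fixed credit. This holds even if the main program is a
one-counter game, and with or without a reachability objective. The decidability
theorems of \cite{AAHMKT} and \cite{LST} are special cases. We then show that
the value of a single-exit limit-average game can be computed to any precision.
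It may be irrational, although the game involves no randomness.

The method of \cite{AAHMKT} is to search for the winning set among the
semilinear sets. This fails here, since a procedure may turn a credit $e$ into
$2^e$, or into an Ackermannian amount. We summarize a procedure by the credit it
needs in order to return a given amount of energy. Every summary turns out to be
either semilinear or sublinear. The sublinear ones can be replaced, far from the
origin, by semilinear functions in a way that preserves inductiveness.

Several ideas come from earlier work. Summary functions, and their
classification by growth rate, were used for one player in \cite{LST}. Our
finite games for determining slopes are related to the slope games of
\cite{HLMT}. The semilinearity theorem of \cite{AAHMKT} is used as a black box.

Finally, we show that two exits, or two dimensions, lead to undecidability, and
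we answer both questions of \cite{AAHMKT} negatively in dimension three and
above.

\section{Preliminaries}

\begin{definition}
A \emph{recursive game} consists of a finite set $\Gamma$ of \emph{procedures},
each owned by Player~0 or Player~1, and a finite set of \emph{rules}
$X\step{w}\alpha$ with $X\in\Gamma$, $w\in\Z$ and $\alpha\in\Gamma^*$. Every
procedure has at least one rule. A position is a stack $X\beta\in\Gamma^+$. The
owner of $X$ chooses a rule $X\step{w}\alpha$, the stack becomes $\alpha\beta$,
and $w$ is added to the energy. The empty stack is written $\epsilon$.
\end{definition}

A pushdown game has \emph{$k$ exits} if its popping transitions lead to at most
$k$ different control-states. Recursive games are the case $k=1$. Indeed, let
all pops lead to the state $r$. Take the pairs $(q,Z)$ of a state and a stack
symbol as procedures, and represent the configuration $qZ_1\cdots Z_j$ by the
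stack $(q,Z_1)(r,Z_2)\cdots(r,Z_j)$. The converse translation is immediate.

\begin{definition}
A \emph{counter-controlled recursive game} has in addition a one-counter
automaton, whose states $Q$ are divided between the players, and a set of
\emph{targets} $F\subseteq Q$. A transition changes the counter by $-1$, $0$
or $1$, may be guarded by a zero test, and carries a word in $\Gamma^*$. Some
transition is enabled for every state and counter value.

A position is a triple $(q,m,\alpha)\in Q\times\N\times\Gamma^*$. While
$\alpha\ne\epsilon$, rules are applied as above. If $\alpha=\epsilon$, the owner
of $q$ takes an enabled transition, and its word becomes the stack. Player~0
wins as soon as the energy is negative. Otherwise Player~1 wins on reaching a
position $(q,m,\epsilon)$ with $q\in F$. Infinite plays are won by Player~1 in
the \emph{energy game}, and by Player~0 in the \emph{energy-reachability game}.
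\end{definition}

If every rule has the form $X\step{w}\epsilon$ and $F=\emptyset$, we obtain the
one-counter energy games of \cite{AAHMKT}. If Player~1 owns everything, the
energy-reachability game includes the coverability problem of \cite{LST}, by the
usual translation of pushdown automata into grammars.

{\bf\noindent Problems.}
The \emph{fixed initial credit problem} asks whether Player~1 wins from a given
position with a given energy. The \emph{unknown initial credit problem} asks
whether she wins with some energy. A \emph{limit-average game} is played from a
position where all plays are infinite. The payoff of a play with weights
$w_1,w_2,\ldots$ is $\liminf_j (w_1+\dots+w_j)/j$. The \emph{value} is the
supremum of the payoffs that Player~1 can guarantee. In dimension $k$ the
weights lie in $\Z^k$. There the energy, respectively the payoff, must be
non-negative in every component. Games are one-dimensional unless stated
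otherwise.

We use two known results.

\begin{theorem}[{\cite[Theorem 5]{AAHMKT}}]\label{thm:oc}
The winning sets of a one-dimensional one-counter energy game are semilinear.
\end{theorem}

\begin{lemma}[\cite{EM}]\label{lem:em}
Consider a graph with at most $n$ vertices and real edge weights of absolute
value at most $W$. Each vertex is existential or universal, and each existential
vertex has an outgoing edge. Then one of the following exists.
\begin{enumerate}
\item A \emph{potential}: numbers $c_X\in[0,nW]$ such that $c_X\ge w+c_Y$ holds
for some edge $X\step{w}Y$ of each existential vertex, and for all edges of each
universal vertex.
\item A \emph{trap}: a non-empty strongly connected subgraph that contains all
edges of its existential vertices and one edge of each of its universal
vertices, and in which all cycles have positive weight.
\end{enumerate}
\end{lemma}

This is positional determinacy of mean-payoff games, with the existential player
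minimizing and a loop of weight $0$ at each dead end. If no value is positive,
fix an optimal strategy of the minimizer and let $c_X$ be the largest weight of
a path from $X$. Otherwise fix an optimal strategy of the maximizer, and take a
bottom component reachable from a vertex of positive value.

{\bf\noindent Outline of the results.}
Section~\ref{sec:eq} turns games into equations between functions. We then prove
the following.
\begin{enumerate}
\item The fixed initial credit problem is decidable for counter-controlled
recursive energy games and energy-reachability games (Theorem~\ref{thm:main}).
\item The value of a recursive limit-average game is computable to any precision
(Theorem~\ref{thm:mp}).
\item The fixed initial credit problem is undecidable with two exits, and with
one exit in dimension two (Theorem~\ref{thm:exits}).
\item On one-counter automata in dimension three, the unknown initial credit
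problem and limit-average games are undecidable (Theorem~\ref{thm:three}).
\end{enumerate}

\section{Energy Games vs.\ Equation Systems}\label{sec:eq}

Let $\Zb=\Z\cup\{-\infty,\infty\}$. Let $\F$ be the set of non-decreasing
functions $f:\Zb\to\Zb$ with $f(t+1)\le f(t)+1$ for all $t\in\Z$. On $\Z$, such
a function is constantly $-\infty$, constantly $\infty$, or finite, and $t-f(t)$
is non-decreasing. The set $\F$ is closed under composition and under arbitrary
pointwise suprema and infima. A function is \emph{semilinear} if its graph is
Presburger definable, with special symbols for $\pm\infty$. A finite semilinear
$f\in\F$ satisfies $f(t+p)=f(t)+\Delta$ for some $p\ge1$, $\Delta\ge0$ and all
large $t$.

\begin{definition}
A \emph{system} is a finite set of \emph{names}, each with one equation
\[
X=f,\qquad X=\min(Y,Z),\qquad X=\max(Y,Z),\qquad\text{or}\qquad X=Y\circ Z,
\]
where $f\in\F$ is a given semilinear function. An \emph{assignment} $h$ maps
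each name $X$ to a function $h_X:\Zb\to\Zb$. We write $Th$ for the assignment
obtained by evaluating the right-hand sides at $h$. On assignments into $\F$ the
operator $T$ is monotone. Its least and greatest fixed points there are denoted
by $\mu T$ and $\nu T$.
\end{definition}

We also write nested right-hand sides. They are brought into this form by naming
their subexpressions, which does not change the extremal solutions.

\begin{lemma}[Comparison]\label{lem:comp}
Let $h$ be any assignment. If $Th\le h$ then $\mu T\le h$. In particular, if
$h\le\mu T$, and $Th\le h$ holds wherever $h<\mu T$, then $h=\mu T$. The dual
statements hold for $\nu T$.
\end{lemma}
\begin{proof}
If $f\le h$ and at least one of the two consists of non-decreasing functions,
then $Tf\le Th$. So if $Th\le h$, the assignments $f\le h$ into $\F$ are closed
under $T$ and suprema. The largest of them satisfies $Tf\le f$, and hence
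$\mu T\le f\le h$. In the second claim, $Th\le T\mu T=\mu T$ gives $Th\le h$ at
the remaining points.
\end{proof}

Consider a counter-controlled recursive game. Let $\opt$ mean $\min$ where
Player~1 chooses and $\max$ where Player~0 chooses. For $\alpha=Y_1\cdots Y_j$
put $h_\alpha=h_{Y_1}\circ\dots\circ h_{Y_j}$, and let $h_\epsilon$ be the
identity. Define
\begin{equation}\label{eq:proc}
(Uh)_X(t)=\opt_{X\step{w}\alpha}\big(h_\alpha(t)-w\big),\qquad Th=\max(0,Uh).
\end{equation}
For the energy game let $g=\mu T$, and let $G$ be the least solution over
$\N\cup\{\infty\}$ of
\begin{equation}\label{eq:main}
G_q(m)=0\quad(q\in F),\qquad
G_q(m)=\opt_{(q,m,\epsilon)\to(q',m',\alpha)} g_\alpha\big(G_{q'}(m')\big)
\quad(q\notin F).
\end{equation}
For the energy-reachability game take the greatest solution in both cases.

\begin{lemma}\label{lem:credit}
The least credit with which Player~1 wins from $(q,m,\alpha)$ is
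$g_\alpha(G_q(m))$. Likewise, for $t\in\N\cup\{\infty\}$, the least winning
credit for the stack $\alpha$ is $g_\alpha(t)$ if emptying the stack ends the
game and wins exactly when the energy is at least $t$.
\end{lemma}
\begin{proof}
We treat the first claim for the energy game. The other objective is dual, and
the second claim has the same proof. Let $V(\pi)$ be the least winning credit at
position $\pi$, and let $\alpha\pi$ be $\pi$ with $\alpha$ pushed on the stack.
As in every safety game, $V$ is the least solution of the one-step equations.
These are $V(X\pi)=\max(0,\opt(V(\alpha\pi)-w))$, together with the evident
equations for the empty stack. The function $g_\alpha(G_q(m))$ solves them, so
it is at least $V$.

Conversely, the assignments $f$ into $\F$ with $f_X(V(\pi))\le V(X\pi)$ for all
$X$ and $\pi$ are closed under $T$ and suprema. Hence $g$ is one of them, and
$g_\alpha(V(\pi))\le V(\alpha\pi)$. So $V(q,m,\epsilon)$ satisfies
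\eqref{eq:main} with $\ge$, and is therefore at least $G_q(m)$. The two
inequalities give $g_\alpha(G_q(m))\le V(q,m,\alpha)$.
\end{proof}

\begin{example}
Let Player~1 own the procedures with the rules $I\step{2}\epsilon$,
$D\step{-1}DI$, $D\step{0}\epsilon$, $E\step{-1}ED$ and $E\step{1}\epsilon$.
From credit $e$, the procedure $D$ returns at best $2e$ and $E$ returns at best
$2^e$. So $g_E(t)=\lceil\log_2t\rceil$ for $t\ge1$. Repeating the construction
gives every level of the Ackermann function \cite{LST}.
\end{example}

\section{The Main Decidability Result}

The decidability proof rests on the following approximation theorem.

\begin{theorem}\label{thm:approx}
Let $T$ be the operator of a system and let $M\in\N$. There is a semilinear
assignment $h$ into $\F$ with $Th\le h$ that agrees with $\mu T$ on
$[-M,M]\cup\{\pm\infty\}$. There is also one with $h\le Th$ that agrees with
$\nu T$ on this set.
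\end{theorem}

We first derive the main result from it.

\begin{theorem}\label{thm:main}
The fixed initial credit problem is decidable for counter-controlled recursive
energy games and energy-reachability games.
\end{theorem}
\begin{proof}
We treat the energy game, from position $(q_0,m_0,\alpha_0)$ with credit $e$.
For the other objective, exchange the players in the two searches below and
reverse the inequalities that define a certificate.

The game tree is finitely branching, so a win of Player~0 is found by unfolding
it. In parallel we search for a \emph{certificate}. This consists of semilinear
functions $h_X\in\F$ and $H_q:\N\to\N\cup\{\infty\}$ such that $Th\le h$, the
pair $(h,H)$ satisfies \eqref{eq:main} with $\ge$, and
$h_{\alpha_0}(H_{q_0}(m_0))\le e$. These conditions can be checked in Presburger
arithmetic. They imply $g\le h$ and $G\le H$, so Player~1 wins by
Lemma~\ref{lem:credit}. It remains to show that a certificate exists when she
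wins. For this we express $G$ by a system.

Let $G(m)$ be the column $(G_q(m))_{q\in Q}$. By Dickson's lemma there are $l$
and $K,C\ge1$ with $G(l)\le G(l+K)\le G(l)+C$. The columns above any given column
form the extremal solution of their equations, given that column. These equations
involve no zero test, so they are invariant under translation. Their extremal
solution is monotone in the given column. Since every $g_\alpha$ lies in $\F$, it
grows by at most $C$ when the given column does. Hence, much as in
\cite{AAHMKT},
\begin{equation}\label{eq:columns}
G(m)\le G(m+K)\le G(m)+C\qquad\text{for all } m\ge l .
\end{equation}

Add to \eqref{eq:proc} a name $u_{q,r}$ for each $q\in Q$ and $0\le r<K$. Its
intended value at $Ck$ is $G_q(l+r+Kk)$ for $k\in\N$. With $b=G_q(l+r)$, its
equation is
\[
u_{q,r}(t)=\min\big(b+\max(0,t),\ \max(b,E_{q,r}(t))\big).
\]
Here $E_{q,r}=0$ for $q\in F$. Otherwise
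$E_{q,r}(t)=\opt g_\alpha(u_{q',r'}(t+Cj))$, taken over the transitions from $q$
without zero test, where a transition to $q'$ with word $\alpha$ changes $r$ into
$r'+Kj$. By \eqref{eq:columns}, the intended values solve these equations at the
multiples of $C$. So the least solution lies below them. The cut from above then
has no effect at positive multiples of $C$, and the least solution satisfies
\eqref{eq:main} with $\ge$. It therefore has the intended values. For greatest
solutions, argue with the cut from below.

Apply Theorem~\ref{thm:approx} to the enlarged system, with $M$ large. The
resulting $h$ is exact at $C$ and takes values in $\F$. So its component for
$E_{q,r}$ lies between $b$ and $b+t$ for $t\ge C$, and again the cuts have no
effect. Let $H_q(l+r+Kk)$ be the value of $u_{q,r}$ under $h$ at $Ck$, and let
$H_q(m)=G_q(m)$ for $m<l$. Then \eqref{eq:main} holds with $\ge$ for $m\ge l+K$.
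The other equations and the initial position involve only finitely many values.
These are exact when $M$ is large enough.
\end{proof}

The rest of this section proves Theorem~\ref{thm:approx}. Fix a system with $n$
names, and let $g$ be $\mu T$ or $\nu T$. We study $g$ for $t\to\infty$. The end
$t\to-\infty$ will follow by symmetry.

\subsection{Growth rates}

A name $X$ is \emph{constant} if $g_X$ is eventually constant on $\Z$, possibly
with value $\pm\infty$. It is a \emph{translation} with \emph{gain} $d_X$ if
$g_X(t)=t-d_X$ for large $t$. Otherwise it is \emph{proper}, and then both
$g_X(t)$ and $t-g_X(t)$ tend to $\infty$. Let $A\ge1$ bound all $|d_X|$.

A composition with a constant factor is constant, and a composition of two
translations is a translation. So a proper name $X$ has one of the following
forms. They define a graph on the proper names, with edge labels $(a,b)$ where
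$|a|,|b|\le A$.
\begin{itemize}
\item $X$ is a \emph{min-name} or a \emph{max-name}. It has an edge labeled
$(0,0)$ to each proper argument, and there is at least one. Any other argument is
a translation or $\infty$ for a min-name, and a constant below $\infty$ for a
max-name.
\item $X$ is a \emph{shift}: the composition, in either order, of a translation
and a proper name $Y$. Then $g_X(t)=b+g_Y(t+a)$ for large $t$, and $X$ has one
edge, to $Y$, labeled $(a,b)$.
\item $X$ is a \emph{product} $Y\circ Z$ of two proper names, or a \emph{given}
function. It has no edges.
\end{itemize}
If $X$ has edges, then for large $t$ the value $g_X(t)$ is the minimum or maximum
of $b+g_Y(t+a)$ over its edges.

Suppose each proper name carries a line $\lambda_X(s)=\rho_Xs+c_X$ with
$0<\rho_X<1$, where $\rho_X$ is the true slope if $X$ is given. The lines are
\emph{upper-consistent} if, for large $s$,
\begin{align}
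\lambda_X(s)&\ge b+\lambda_Y(s+a)
 &&\text{for some edge of each min-name and all edges of other names},
 \label{eq:edge}\\
\lambda_X(s)&\ge\lambda_Y(\lambda_Z(s))&&\text{for each product } X=Y\circ Z.
 \label{eq:prod}
\end{align}
\emph{Lower-consistent} lines satisfy the reverse inequalities, with max-names in
place of min-names. They may be defined on a subset of the proper names, provided
the inequalities for this subset mention no other names.

\begin{lemma}\label{lem:lines}
If $g=\mu T$ and the lines are upper-consistent, then $g_X(t)\le\rho_Xt+O(1)$.
If $g=\nu T$ and they are lower-consistent, then $g_X(t)\ge\rho_Xt-O(1)$.
\end{lemma}
\begin{proof}
Choose $K\ge A$ such that \eqref{eq:edge}, \eqref{eq:prod} and
$\lambda_X(s)\ge0$ hold for $s\ge K$. Put $L_X(t)=N+\lambda_X(t-N)$. These lines
satisfy the same inequalities for $t\ge N+K$. Since $t-g_X(t)\to\infty$, for
large $N$ we have $g_X\le L_X$ on $[N,N+K]$. For given names this holds on all of
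$[N,\infty)$. Let $h_X=\min(g_X,\lfloor L_X\rfloor)$ on $[N,\infty)$ for proper
$X$, and let $h=g$ elsewhere.

Let $x\le y$ and $y\ge N$. Then $h_Y(x)\le L_Y(y)$ if $Y$ is proper, and
$h_Y(x)\le y-d_Y$ if $Y$ is a translation. Constant arguments of max-names are
below $N$. Hence $(Th)_X(t)\le L_X(t)$ for proper $X$ and $t>N+K$.
Lemma~\ref{lem:comp} gives $h=g$.

For the second claim put $L_X(t)=\lambda_X(t+N)-N$. Fix $t_0$ beyond which the
translations are exact, and $t_1\ge t_0+A$ beyond which the proper functions
exceed $t_0$. For large $N$ we have $L_X\le g_X$ on $[t_0,t_1]$, and on
$[t_0,\infty)$ for given names. Moreover, on $[t_0,\infty)$ the lines $L_X$ are
lower-consistent and lie below all translations. Let
$h_X=\max(g_X,\lceil L_X\rceil)$ on $[t_0,\infty)$ for the names with a line, and
let $h=g$ elsewhere. Then $(Th)_X(t)\ge L_X(t)$ for $t>t_1$, and again $h=g$.
\end{proof}

\begin{lemma}\label{lem:slope}
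For every proper name, the \emph{slope} $\sigma_X=\lim g_X(t)/t$ exists and is
less than $1$.
\end{lemma}
\begin{proof}
Throughout, $\kappa$ denotes a sufficiently large constant.

\emph{Least solution.}
Put $\sigma_X=\liminf g_X(t)/t\in[0,1]$, and group the proper names into classes
by this number. Take $0<\eps<\min(1/2,1/(nA))$ such that every $\sigma_X$ other
than $0$ and $1$ lies in $(\eps,1-\eps)$. Assign to the class $\sigma$ the slope
$\rho=\eps$ if $\sigma=0$, the slope $\rho=1-\eps$ if $\sigma=1$, and
$\rho=\sigma$ otherwise.

Restrict the graph to one class, give each edge the weight $\rho a+b$, and let
the min-names be existential. Each of them has an edge within the class. We claim
that there is no trap.

Suppose there is one. Start at a name $X_0$ of the trap and a large argument
$t_0$. Move from $(X_i,t_i)$ to $(X_{i+1},t_i+a)$ along an edge with
$g_{X_i}(t_i)\ge b+g_{X_{i+1}}(t_i+a)$. At a min-name take a minimizing edge, and
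otherwise take the edge of the trap. A minimizing edge stays in the class, and
hence in the trap, as long as $t_i$ is large and $g_{X_i}(t_i)/t_i$ stays a fixed
distance below the next higher class. Cycles of the trap are positive, so
\begin{equation}\label{eq:drift}
g_{X_i}(t_i)-\rho t_i\ \le\ g_{X_0}(t_0)-\rho t_0-i/\kappa+\kappa .
\end{equation}
\begin{itemize}
\item Let $0<\sigma<1$. Choose $t_0$ with $g_{X_0}(t_0)=\sigma t_0+o(t_0)$. By
\eqref{eq:drift} we can make $i=\lfloor t_0/2A\rfloor$ moves, during which the
argument stays in $[t_0/2,3t_0/2]$. Then $g_{X_i}(t_i)/t_i$ is below $\sigma$ by
a fixed amount. This is impossible for large $t_0$.
\item Let $\sigma=0$. Choose $t_0$ with $g_{X_0}(t_0)-\eps t_0$ very negative. By
\eqref{eq:drift} the path continues forever and $t_i\to\infty$. Since
$\eps<1/(nA)$, each simple cycle of the trap has $\sum b\ge0$. So $g_{X_i}(t_i)$
is bounded above, although the names are proper.
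\item Let $\sigma=1$. Now each simple cycle of the trap has $\sum(a+b)\ge0$. So
$t_i-g_{X_i}(t_i)\ge t_0-g_{X_0}(t_0)-\kappa$. For large $t_0$ this keeps $t_i$
large forever. But then the left side of \eqref{eq:drift} is non-negative, while
the right side tends to $-\infty$.
\end{itemize}

By Lemma~\ref{lem:em}, every class has a potential $c$. The resulting lines
satisfy \eqref{eq:edge} within each class. Shifts do not leave their class. An
edge of a max-name that leaves its class leads to a smaller slope, so
\eqref{eq:edge} holds there too. A product has $\sigma_X\ge\sigma_Y\sigma_Z$,
which implies $\rho_X\ge\rho_Y\rho_Z$. If this is strict, then \eqref{eq:prod}
holds. If it is an equality, then $Y$ and $Z$ lie in higher classes than $X$. We
obtain \eqref{eq:prod} by adding a constant to each class, in order of decreasing
slope. Lemma~\ref{lem:lines} now gives $\limsup g_X(t)/t\le\rho_X$ for every
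small $\eps$. This proves the lemma for $\mu T$.

\emph{Greatest solution.}
Put $\sigma_X=\limsup g_X(t)/t$. We first show that $\sigma_X<1$. Give each
product $X=Y\circ Z$ an edge to $Z$ labeled $(0,-3nA)$. It satisfies
$g_X(t)\le b+g_Z(t+a)$ for large $t$. On all proper names use the weights
$a+b+1/(n+1)$, with the min-names existential.

In a trap, every cycle has $\sum(a+b)\ge0$, so the trap contains no product. Let
$c_X$ be the least value of $\sum(a+b)$ over the paths from $X$ in the trap. Take
$t_0,t_1$ as in the proof of Lemma~\ref{lem:lines}, and raise $g_X(t)$ to
$\max(g_X(t),t+c_X-N)$ for $X$ in the trap and $t\ge t_0$. For large $N$ nothing
changes up to $t_1$, and the result satisfies $h\le Th$. So $t-g_X(t)$ is
bounded, a contradiction.

Hence there is a potential. From $(X,t)$ follow edges that satisfy both the
inequality of the potential and $g_X(t)\le b+g_Y(t+a)$. Stop at a given name or
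after $\lfloor t/2A\rfloor$ moves. If we stop at $(Y,t')$ after $i$ moves, then
$t'\ge t/2$ and
\[
t-g_X(t)\ \ge\ \big(t'-g_Y(t')\big)+i/(n+1)-\kappa .
\]
One of the first two terms on the right is linear in $t$, and both are
non-negative. So $\sigma_X<1$.

Now take a class with $0<\sigma<1$, the weights $-(\sigma a+b)$, and the
max-names as existential. The first case above, with all inequalities reversed,
excludes a trap. Negated potentials give lines of slope $\sigma$. The arguments
of a min-name $X$ have upper limit at least $\sigma_X$, and a product has
$\sigma_X\le\sigma_Y\sigma_Z$. So after subtracting a constant from each class,
the lines of the names with $\sigma_X>0$ are lower-consistent.
Lemma~\ref{lem:lines} finishes the proof.
\end{proof}

\subsection{Semilinear and sublinear summaries}

\begin{lemma}\label{lem:periodic}
If $X$ is proper and $\sigma_X>0$, then $g_X$ is semilinear on $\N$.
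\end{lemma}
\begin{proof}
We treat the classes in order of decreasing slope. Consider the class of slope
$\sigma>0$. The factors of a product in this class have larger slopes. So the
claim holds for its products, and also for its given names.

Let $g=\mu T$. Take a rational $\rho\in(0,\sigma)$ above all smaller slopes, and
a large $N$. For the other names of the class and $t\ge N$, consider the
equations
\begin{equation}\label{eq:class}
u_X(t)=\max\Big(\lfloor\rho t\rfloor,\ \opt\big(b+u_Y(t+a)\big)\Big).
\end{equation}
Here $\opt$ is the minimum or maximum over the edges within the class, and $u=g$
at all other points. For large $N$, $g$ is a solution. So the least solution
satisfies $u\le g$. It also satisfies $Tu\le u$, because $\lfloor\rho t\rfloor$
dominates the omitted arguments of max-names and keeps the arguments of
translations large. Hence $u=g$ by Lemma~\ref{lem:comp}.

The least solution of \eqref{eq:class} is the least winning credit in a
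one-counter energy game with counter $t$. An edge changes the counter by $a$ and
the energy by $-b$, and Player~1 chooses at the min-names. Before each move,
Player~0 may demand a final payment of $\lfloor\rho t\rfloor$. At the points
where $u$ is prescribed, that value must be paid. Each payment is a non-negative
function with $f(t+p)=f(t)+\Delta$ for large $t$, so it can be collected by
counting down. Theorem~\ref{thm:oc} shows that $u$ is semilinear.

For $g=\nu T$, take a rational $\rho\in(\sigma,1)$ below all larger slopes, and
replace the outer maximum in \eqref{eq:class} by a minimum with
$\lceil\rho t\rceil$. Dually, $g$ is the greatest solution. The substitution
$u'(t)=t-u(t)$ turns it into the least solution of equations of the previous
kind.
\end{proof}

Let $\Sub$ be the set of proper names of slope $0$. These are the only names left
to approximate, and none of them is given. Let $\sigma_{\min}$ be the least
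positive slope, or $1$ if there is none.

\begin{lemma}\label{lem:stairs}
Let $P\ge\max((n+2)A,\,2/\sigma_{\min})$ be an integer. For arbitrarily large $N$
there is an assignment $h$ into $\F$ that is semilinear on $\N$, differs from $g$
only at names in $\Sub$ and finite arguments $t>N$, and has the following
property. If $g=\nu T$, then $h\le Th$. If $g=\mu T$, then $Th\le h$, and
$h_X(t)=t/P+O(1)$ for $X\in\Sub$.
\end{lemma}
\begin{proof}
Take $\tau\in[1/2,1)$ above all slopes of proper names, and put
$\eta=(1-\tau)/P$. The function $\sum_{X\in\Sub}g_X(t)-\eta t$ tends to
$-\infty$. Let $N$ maximize it on a half-line that starts arbitrarily far out.
With $v_X=g_X(N)$ we get
\begin{equation}\label{eq:slow}
v_X\le g_X(t)\le v_X+\eta(t-N)\qquad(X\in\Sub,\ t\ge N).
\end{equation}
In particular, these functions are constant on $[N,N+P]$. For large $N$, each
$v_X$ is large and less than $\sigma_{\min}N/2$.

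For $X\in\Sub$ and finite $t\ge N$ we shall put $h_X(t)=v_X+s_X(t)$, where
$0\le s_X(t)\le(t-N)/P$. Then $h=g$ at arguments below $N+P$. So the equations
for $t\le N+A$ and for $t=\infty$ remain true.

The equations of names outside $\Sub$ remain true as well. Such an equation can
use $Z\in\Sub$ only in a minimum or a composition with a constant, or in a
maximum with a function that exceeds $\sigma_{\min}t/2$. In each case, replacing
$g_Z(t)$ by any value in $[v_Z,\sigma_{\min}t/2]$ has no effect. It remains to
treat $X\in\Sub$ and $t\ge N+A$.

If $g=\nu T$, take $s_X=0$. Then $(Th)_X(t)\ge(Th)_X(N)=v_X$, as required.

Let $g=\mu T$. Form a graph on $\Sub$ from the \emph{tight} edges, those with
$v_X=b+v_Y$. Every min-name has one, and the edge of every shift is tight. For
each product $X=Y\circ Z$ with $Z\in\Sub$, add an edge to $Z$ with $a=0$. Use the
weights $a$, with the min-names existential.

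Suppose there is a trap. Along an added edge $v$ increases by $v_Z-g_Y(v_Z)$,
which exceeds $nA$ for large $N$. Along other edges it changes by at most $A$. So
the trap has no added edge. Let $X$ be in the trap, with $t\ge N+A$ and
$g_X(t)=v_X$. Then some edge of the trap leads to a name $Y$ with
$g_Y(t+a)=v_Y$. For max-names and shifts this is clear. For a min-name, the
minimizing argument has $v_Y\le g_Y(t)=v_X\le v_Y$, so its edge is tight. Start
at $t=N+(n+1)A$ and follow such edges. Since all cycles are positive, the
argument stays at least $N+A$ and tends to $\infty$. So some $g_Y$ is bounded, a
contradiction.

Let $c$ be a potential, and define
\[
s_X(t)=\max\big(0,\ \lfloor(t-N+c_X-nA)/P\rfloor\big).
\]
An edge with $c_X\ge a+c_Y$ gives $s_Y(t+a)\le s_X(t)$. This proves
$(Th)_X(t)\le h_X(t)$ for min-names and shifts, and for the tight arguments of
max-names. Any other argument of a max-name is either a constant below $v_X$, or
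a name in $\Sub$ with $v_Y\le v_X-1$. In the latter case use
$s_Y(t)\le s_X(t)+1$.

Finally let $X=Y\circ Z$ be a product. If $Z\in\Sub$, then
\[
h_Y(h_Z(t))\le h_Y(v_Z)+s_Z(t)=v_X+s_Z(t)\le h_X(t).
\]
Otherwise $Y\in\Sub$, and $x=h_Z(t)=g_Z(t)\le\tau t$. If $x\le N$, then
$h_Y(x)=g_X(t)\le v_X+\lfloor\eta(t-N)\rfloor\le h_X(t)$ by \eqref{eq:slow},
because $\eta\le1/(2P)$ and $P\ge nA$. If $x>N$, then
$v_Y\le g_Y(x)=g_X(t)$, and \eqref{eq:slow} gives
\[
h_Y(x)\le g_X(t)+\frac{x-N}{P}\le v_X+\frac{t-N-(1-\tau)N}{P}\le h_X(t),
\]
provided that $(1-\tau)N\ge2P$. Semilinearity on $\N$ follows from
Lemma~\ref{lem:periodic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The reflection $f\mapsto(t\mapsto-f(-t))$ preserves $\F$ and composition. It
exchanges $\min$ with $\max$, and $\mu T$ with $\nu T$. So Lemma~\ref{lem:stairs}
also applies at $-\infty$. Modify $g$ at both ends, beyond thresholds that are
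large and exceed $M$. An equation at $t\ge0$ evaluates functions only at
$\pm\infty$ and at arguments above a fixed bound, so the modification on the left
does not affect it. The same holds for $t\le0$ and the modification on the right.
Hence the required inequality holds everywhere.
\end{proof}

\section{Limit-Average Games}

\begin{theorem}\label{thm:mp}
Given a recursive limit-average game and a rational $\delta>0$, one can compute a
rational number within $\delta$ of its value.
\end{theorem}

The proof needs to know whether \emph{some} credit suffices. An infinite credit
requirement cannot be observed in a finite game tree. We obtain certificates for
it, up to a small change of the weights, from the second half of
Theorem~\ref{thm:approx}.

Let $U$ and $T$ be as in \eqref{eq:proc}, and let $g=\mu T$. We have
$g_X(\infty)=\sup_{t\in\Z}g_X(t)$, since $T$ and suprema preserve this property.

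\begin{lemma}\label{lem:data}
One can compute a finite set that contains the gain or slope of every procedure
that has one.
\end{lemma}
\begin{proof}
For a translation $X\in\Gamma$, let $e_X\ge0$ be the least $e$ with
$g_X(e+d_X)=e$. Call a rule $X\step{w}\alpha=Y_1\cdots Y_j$ \emph{selected} if
all $Y_i$ are translations, $w+\sum_id_{Y_i}=d_X$, and
$g_\alpha(e_X+d_X)-w\le e_X$. Every translation has a selected rule. In such a
rule each $Y_i$ achieves its full gain, so $e_X+w+\sum_{k<i}d_{Y_k}\ge e_{Y_i}$.
If Player~0 owns $X$, then each of his other rules eventually gains at least
$d_X+1$.

Inductively, call $X$ \emph{grounded} if it has a selected rule containing only
grounded procedures. The gains of grounded procedures have a computable bound.
Suppose some translation is not grounded. For all such $X$ and all $e\ge e_X+L$,
with $L$ large, lower the value $g_X(e+d_X+1)$ from $e+1$ to $e$. Each selected
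rule of $X$ contains an ungrounded procedure, and the last of these supplies the
extra unit. So $Th\le h$ at the lowered points, contradicting
Lemma~\ref{lem:comp}.

Thus $A$ has a computable bound. Consider a class of slope $\sigma>0$ in the
system with named subexpressions. It has no given names, as all given functions
are constants or translations. Suppose it contains no product, and no simple
cycle with $\sum a\ne0$ and $\sum(\sigma a+b)=0$. Then the edges selected by its
potential in Lemma~\ref{lem:slope} form no positive cycle for slightly smaller
slopes either. So there are upper-consistent lines with a smaller slope on this
class, contradicting Lemma~\ref{lem:lines}. Hence $\sigma$ is a product of two
larger slopes, or equals $-\sum b/\sum a$ for a simple cycle. There are at most
$n$ classes, so this leaves a computable finite set of candidates.
\end{proof}

For an assignment $h$, let $\Fin(h)$ be the set of pairs
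$(X,t)\in\Gamma\times\{0,\infty\}$ with $h_X(t)<\infty$. Let $g^+$ be the least
solution after all weights are increased by $1$, i.e., that of $\max(0,U-1)$.

\begin{lemma}\label{lem:gap}
One can compute a set $S$ with $\Fin(g)\subseteq S\subseteq\Fin(g^+)$.
\end{lemma}
\begin{proof}
A \emph{template} $R$ assigns to each procedure one of the functions
\[
\infty,\qquad 0,\qquad \max(0,t-d),\qquad \max(0,\lfloor\rho t+c\rfloor),
\]
with $d\in\Z$, $\rho\in(0,1)$ and $c$ rational, extended to $\pm\infty$ by
limits. We require $(UR)_X(t)\le R_X(t)$ for large $t$ whenever $R_X$ is not
constant. This requirement is decidable.

By Lemma~\ref{lem:data} we can compute a $P$ that is large enough for
Lemma~\ref{lem:stairs}, and such that $\eps=1/P$ is small enough for
Lemma~\ref{lem:slope}. Say that $R$ \emph{fits} if it gives $\infty$ to the
procedures with $g_X\equiv\infty$, gives $0$ to the other constant ones, gives
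the true gain to each translation, and gives the slope $\max(\sigma_X,1/P)$ to
each proper procedure. Then $\Fin(R)=\Fin(g)$. The upper-consistent lines of
Lemma~\ref{lem:slope} yield a fitting template. There are finitely many choices
of kinds, gains and slopes. For each choice, upper-consistency is a Boolean
combination of linear inequalities in the numbers $c_X$. So we can compute a
finite list of templates, one of which fits.

For a template $R$, let $\gamma$ be the greatest solution of
$\gamma=\min(R,U\gamma-1)$. Say that $R$ \emph{passes} if $U\gamma-1\le R$, and
\emph{fails} otherwise. We prove three claims.

\emph{A fitting template passes.}
Take $h$ from Lemma~\ref{lem:stairs} for $g$, so that $h\ge0$ and $Uh\le h$. Put
$h^L(t)=h(t-L)+L$. Then $Uh^L\le h^L$ and $h^L-1\le h^{L-1}$ for all $L\in\Z$.
Since $R$ and $h$ have the same kinds, gains and slopes, we have
$\gamma\le R\le h^L$ for large $L$. If $\gamma\le h^L$, then
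\[
\gamma\le U\gamma-1\le h^L-1\le h^{L-1}.
\]
Hence $U\gamma-1\le\inf_Lh^L$. This infimum is at most $R$. Indeed, at a finite
$t$ it is $t-d_X$ for a translation, and $-\infty$ for any other finite function.
At $t=\pm\infty$ it is $-\infty$ whenever $R_X(t)$ is finite.

\emph{If $R$ passes, then $\Fin(R)\subseteq\Fin(g^+)$.}
Put $\gamma^0=R$ and $\gamma^{k+1}=\min(R,\max(-k,U\gamma^k-1))$. This sequence
decreases. Each of its functions has its infimum over $\Z$ as its value at
$-\infty$. So $U$ commutes with the limit, and the limit is $\gamma$. Thus at any
given point, $U\gamma^k-1\le R$ holds for large $k$. Finitely many points imply
this inequality everywhere. For $R_X\equiv0$, use $t=\infty$. For non-constant
$R_X$, large $t$ are covered by the definition of a template, and very negative
$t$ by monotonicity. So for some $k$,
\[
\max(-k,U\gamma^k-1)=\gamma^{k+1}\le\gamma^k\le R .
\]
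By Lemma~\ref{lem:comp}, $g^+(t)\le\gamma^k(t-k)+k$, which proves the claim.

\emph{Failure is semi-decidable.}
If $R$ fails, then finitely many values of $\gamma$ witness this. By
Theorem~\ref{thm:approx}, there is a semilinear $\ell\le\min(R,U\ell-1)$ with
$U\ell-1\not\le R$. Conversely, any such $\ell$ lies below $\gamma$ and shows
that $R$ fails.

Membership in $\Fin(g^+)$ is also semi-decidable, by Theorem~\ref{thm:approx}.
For each template on the list, search in parallel for a proof that it fails and
for a proof that $\Fin(R)\subseteq\Fin(g^+)$. One of the searches succeeds. Let
$S$ be the union of the sets $\Fin(R)$ for which the second one does. The fitting
template is among them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mp}]
We give an algorithm that returns a true statement among ``the value is at least
$-1$'' and ``the value is at most $0$''. Applying it to the weights $kw-j$, for
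a large $k$ and suitable $j$, gives the theorem.

Call a pair $(X,f)\in\Gamma\times\{0,1\}$ \emph{good} if Player~1 can ensure, from
the stack $X$, that the play is either infinite with payoff at least $-1$, or
empties the stack while $f=1$. Define this notion likewise for pairs
$(\alpha,f)$. We maintain a set $B$ of good pairs, initially empty. Put
$\phi(\epsilon,f)=f$, and let $\phi(X\alpha,f)$ be $1$ if
$(X,\phi(\alpha,f))\in B$ and $0$ otherwise. By induction, $\phi(\alpha,f)=1$
implies that $(\alpha,f)$ is good.

Construct a game with the procedures $(X,f)$. A pair in $B$ has only a loop of
weight $0$. Any other pair has the rules of $X$, with each $Y_i$ in
$X\step{w}Y_1\cdots Y_j$ replaced by $(Y_i,\phi(Y_{i+1}\cdots Y_j,f))$. Apply
Lemma~\ref{lem:gap} to this game. Add $(X,1)$ to $B$ if $((X,1),0)\in S$, and add
$(X,0)$ to $B$ if $((X,0),\infty)\in S$.

The new pairs are good. By Lemma~\ref{lem:credit}, Player~1 can keep the sum of
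the weights $w+1$ bounded below, and for $f=0$ she can also avoid emptying the
stack. She does so until a pair from $B$ is on top. Then the current stack is
good with respect to $f$, and she switches strategy. If the play is infinite and
this never happens, the payoff is at least $-1$.

Repeat until $B$ is stable, and let $\alpha_0$ be the initial stack. If
$\phi(\alpha_0,0)=1$, the value is at least $-1$. Otherwise consider the last
game constructed. There $g_{(X,1)}\equiv\infty$ for $(X,1)\notin B$, and
$g_{(X,0)}(\infty)=\infty$ for $(X,0)\notin B$. By induction on $\alpha$, if
$\phi(\alpha,0)=0$ then the correspondingly annotated stack needs infinite credit
for $t=\infty$. So from such a stack, Player~0 can force the sum of the weights
below any given bound. The sum no longer changes once a pair from $B$ is on top.
Hence, one step before the bound is crossed, the stack still has $\phi=0$.
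Player~0 can therefore repeat this forever. He makes the sum negative infinitely
often, so the value is at most $0$.
\end{proof}

\begin{example}
Let Player~0 own $E$ and Player~1 own $D$, start from $S$, and take the rules
\[
S\step{0}ES,\quad E\step{1}EJ,\quad E\step{0}DD,\quad D\step{0}DI,\quad
D\step{0}\epsilon,\quad I\step{1}\epsilon,\quad J\step{-1}\epsilon .
\]
Subtract $x\in(0,1/2)$ from all weights. Up to an additive constant, the best
that $D$ can do is to multiply the energy by $(1-x)/x$. If Player~0 recurses $k$
times in $E$, he provides $(1-x)k$ units before the two calls of $D$ and collects
$(1+x)k$ units after them. So some credit suffices if $(1-x)^3>x^2(1+x)$. If the
reverse strict inequality holds, he can exhaust any credit again and again. The
value is thus the real root of $2x^3-2x^2+3x-1$, an irrational number close to
$0.397$.
\end{example}

\section{Undecidability Results}

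We reduce from the halting problem of a deterministic Minsky machine, whose two
counters are initially zero. As in \cite{AAHMKT}, Player~1 resolves the zero
tests and Player~0 may challenge her. The halting state is losing for her. Large
updates abbreviate sequences of unit updates.

\subsection{Pushdown energy games}

\begin{theorem}\label{thm:exits}
The fixed initial credit problem is undecidable for one-dimensional pushdown
energy games with two exits, and for two-dimensional ones with one exit.
\end{theorem}
\begin{proof}
Let $x,y$ be the counters. The initial credit is zero, and Player~1 wins if the
whole stack is popped safely. We describe the moves for $x$; those for $y$ are
symmetric.

\emph{Two exits.}
The energy is $x+y$, and each update $(\Delta x,\Delta y)$ is recorded on the
stack. The stack is popped only in two states $r_1$ and $r_2$, which never lead
back to the simulation. Popping a record costs $2\Delta x+\Delta y$ in $r_1$ and
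$\Delta x+2\Delta y$ in $r_2$. Suppose no counter was negative before the last
step. Then Player~1 survives in $r_1$ exactly when her energy is at least $2x+y$,
and in $r_2$ exactly when it is at least $x+2y$.

After a claim that $x=0$, Player~0 may move to $r_1$. Player~1 survives exactly
when the claim is true. After a decrement of $x$, he may start another check.
Player~1 may then repeatedly pay $1$ and push a symbol that refunds $2$ when
popped, after which the play moves to $r_2$. She survives exactly when
$2(x+y)\ge\max(0,x+2y)$, i.e., when $x\ge0$.

\emph{Two dimensions.}
The energy is $(x,y)$, and the top procedure is the state of the machine. Beneath
it, an increment pushes a procedure with the single rule
$J\step{(-1,-1)}\epsilon$, and a decrement pushes one with the single rule
$I\step{(1,1)}\epsilon$. Popping the stack thus requires $x+y$ in both
components. An illegal decrement loses at once. After a claim that $x=0$,
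Player~0 may replace the top procedure by $C$, which belongs to Player~1 and has
the rules $C\step{(0,-1)}CI$ and $C\step{(0,0)}\epsilon$. It can return the
energy $(x+j,y)$ for any $0\le j\le y$. So she survives exactly when $x=0$.

In both games, Player~1 wins exactly when the machine does not halt.
\end{proof}

\subsection{One-counter games}

An unknown credit, or a limit-average objective, can absorb any bounded error. We
therefore simulate the machine at a scale chosen by Player~0. Simulations at
growing scales were used for limit-average conditions in \cite{Velner}, and
exponential encodings of counters were used for energy games in \cite{BFLMS}.

\begin{theorem}\label{thm:three}
On one-counter automata in dimension three, the unknown initial credit problem is
undecidable. So is the problem whether Player~1 can ensure a non-negative
limit-average payoff in every dimension.
\end{theorem}
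\begin{proof}
We first build a game with one rational register $r$, initially $1$. Moves
multiply $r$ by $1$, $2$, $3$, $1/2$ or $1/3$. A terminal vertex carries one of
the tests $r\ge1$, $r\le1$ and \emph{false}, and Player~1 wins there if the test
holds. She also wins infinite plays.

Counter values $a,b$ are encoded as $r=2^a3^b$. For $\Pi\subseteq\{2,3\}$, a
check of $\Pi$ repeats two steps. First Player~0 may stop with the test $r\ge1$.
Then Player~1 either stops with the test $r\le1$ or divides by an element of
$\Pi$. She wins exactly when $r$ is a product of elements of $\Pi$. Player~0 may
check $\{3\}$ after a claim $a=0$, check $\{2\}$ after a claim $b=0$, and check
$\{2,3\}$ after a decrement. If the machine does not halt, Player~1 wins while
keeping $r$ integral. Otherwise Player~0 has a winning strategy, which is a
finite tree.

The one-counter game is played in rounds. Let $(x,y,s)$ be the change of the
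energy since the start of the round. The counter always equals $x+y+s$. An attempt
to make it negative leads to a sink in which all energies decrease forever. In
the gadget $\mathrm{Drain}(V)$, Player~1 subtracts vectors from $V$ until the
counter is zero, and then a new round starts. A round proceeds as follows.
\begin{itemize}
\item Player~0 adds $(1,0,1)$ some number $S\ge1$ of times. Then the register game
is played, with $r$ represented by $x/S$.
\item To multiply by $p/q$, Player~1 adds $(-q,p,0)$ as often as she likes, after
which Player~0 may call $\mathrm{Drain}(\{(0,1,0),(0,0,1)\})$. Then she adds
$(1,-1,0)$ as often as she likes, after which he may call
$\mathrm{Drain}(\{(1,0,0),(0,0,1)\})$.
\item The tests $r\ge1$, $r\le1$ and \emph{false} are the drains for
$\{(1,0,1),(1,0,0)\}$, for $\{(1,0,1),(0,0,1)\}$ and for $\{(0,1,0)\}$.
\end{itemize}

If the machine does not halt, Player~1 performs all multiplications exactly and
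ends each drain at $(0,0,0)$. She wins with credit zero, so all her limit
averages are non-negative.

Suppose the machine halts, and fix a small $\eps>0$. Player~0 follows his
strategy tree. He calls the drain if $x>\eps S$ after a first loop, if $y>\eps S$
after a second loop, or if some coordinate has already fallen below $-\eps S/2$.
We claim that, unless the sink is entered, some coordinate falls below
$-\eps S/2$ within $cS$ steps. Here $c$ depends only on the tree.

As long as no coordinate has fallen that low, each loop takes $O(S)$ steps. A
drain called because $x>\eps S$ leaves $x$ unchanged and ends with $x+y+s=0$.
This proves the claim in that case, and the case $y>\eps S$ is the same. If no
such drain is called, then by induction along the tree we have $s=S$,
$|y|\le\eps S$ and $|x-rS|=O(\eps S)$ after each multiplication. So we reach a
test that fails by a fixed margin. For a failed test $r\ge1$, the drain does not
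change $y$ and does not increase $x-s$. It ends with
$2x\le(r-1)S+O(\eps S)$, which proves the claim for small $\eps$. The test
$r\le1$ is symmetric, and \emph{false} ends with $y=-x-s$.

In each round Player~0 chooses $S$ at least as large as the number of earlier
steps, and so large that the earlier change of each energy is at most $\eps S/4$.
Then some average falls below $-\eps/(4c+4)$ in every round. If Player~1 stays in
one of her loops forever, or enters the sink, some average has a negative limit.
In all cases some limit average is negative, and no credit suffices.
\end{proof}

\section{Conclusion and Future Work}

For pushdown energy games with a fixed credit, the classification by exits and
dimension is now complete: the problem is decidable exactly when there is one
exit and one dimension. In that case limit-average values are computable as well.
Summaries of procedures can be far from semilinear, but semilinear approximations
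of them suffice to prove the outcome of a game.

Several questions remain. Our algorithms enumerate certificates and give no
complexity bound. For recursive games we decide the unknown initial credit
problem only up to an arbitrarily small change of the weights. We do not decide
whether a limit-average value equals a given rational, and we do not know whether
such values are always algebraic. Finally, the proof of Theorem~\ref{thm:three}
needs three dimensions and says nothing about two.

\end{document}
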